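\documentclass[aps,prb,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ep}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}

\begin{document}
\title{Exact phase diagram of re-entrant localization in the fractal Rosenzweig-Porter model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nearest-neighbor hopping $\kappa=L^k$ has been predicted to localize, and then to delocalize again, the eigenstates of the Rosenzweig-Porter model with on-site disorder of fractal dimension $d$. We determine the fractal dimension of typical eigenstates rigorously for all $0<d<1$, all $k\ne0$ and every strength of the all-to-all coupling. Re-entrance is confirmed, but the accepted phase diagram has to be corrected at both strong and weak hopping. At strong hopping the ergodic transition does not shift until the chain is ergodic by itself. Weak hopping erases the fractal structure of the spectrum in stages, one shell of neighbors at a time, at the energy scales $\kappa^2,\kappa^4,\dots$. This moves the Anderson transition for every $d$, and for $d<1/3$ it produces a cascade of new fractal phases. The weak-hopping result extends to lattices of any dimension.
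\end{abstract}
\maketitle

\paragraph*{\textbf{Introduction:}}
The Rosenzweig-Porter (RP) ensemble is the simplest random-matrix model with extended but non-ergodic eigenstates~\cite{KKCA}. For regular diagonal disorder this phase is understood rigorously~\cite{vSW,Benigni,FSS}. If the diagonal energies form a random Cantor set~\cite{AK}, the cavity method predicts a wider fractal phase~\cite{SGK}. Ghosh, Sarkar and Khaymovich~\cite{GSK} found that short-range hopping can undo this widening, so that a kinetic term drives the system towards localization. They derived a phase diagram from scaling arguments and compared it with numerics.

Cipolloni, Erd\H{o}s and Henheik~\cite{CEH} have since proved local laws and eigenvector bounds for a Wigner matrix added to an arbitrary matrix $H_0$. They state that the diagram of Ref.~\cite{GSK} follows once their bound is written in terms of the eigenvalues and eigenvectors of $H_0$. Any such step requires the fine spectral structure of an Anderson chain with a singular, size-dependent potential.

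Here we determine that structure and prove the phase diagram that results. It differs from the one of Ref.~\cite{GSK} on open sets of parameters, for both signs of $k$, and it contains additional phases. The general theorems of Ref.~\cite{CEH} are not affected.

\paragraph*{\textbf{Model:}}
We study the model of Ref.~\cite{GSK} on an open chain of $L$ sites,
\begin{equation}
H=H_0+\sigma R,\qquad (H_0)_{mn}=h_n\delta_{mn}+\kappa\,\delta_{|m-n|,1},\qquad \sigma=L^{-\gamma/2},\quad \kappa=L^k .
\end{equation}
The matrix $R$ is drawn from the GOE or the GUE, with off-diagonal variance one. The spacings $s_1,\dots,s_L$ are independent Pareto variables, $\PP(s_i>s)=1/(Ls^d)$ for $s\ge L^{-1/d}$. The level of \emph{rank} $t$ is $x_t=s_1+\dots+s_t$, and $h_n=x_{\pi(n)}$ with a uniformly random permutation $\pi$. The spacings, $\pi$ and $R$ are independent. For a normalized eigenstate, ${\rm IPR}=\sum_n|\psi(n)|^4$.

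A property holds for \emph{almost all} states or sites if the fraction of exceptions tends to zero in probability. A quantity is \emph{negligible} if it is $O(L^{-C})$ for every $C$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has negligible probability. We write $X\lesssim Y$ for $X\le(\ln L)^CY$. The exponents $\ep,\tau>0$ are small and are held fixed as $L\to\infty$.

\paragraph*{\textbf{Phase diagram:}}
The main result is the following.

\begin{theorem}
Let $0<d<1$, $\gamma>0$ and $k\ne0$. For every $\ep>0$, almost all eigenstates of $H$ satisfy
\[
L^{-D_2-\ep}\le{\rm IPR}\le L^{-D_2+\ep},
\]
where $D_2$ is given by Eq.~\eqref{eq:R1} for $k>0$ and by Eq.~\eqref{eq:R2} for $k<0$. For $k<0$ and each $q>1$, the moment $\sum_n|\psi(n)|^{2q}$ scales as $L^{-(q-1)D_2}$ in the same sense.
\end{theorem}

\subsection{Region 1}
For $k>0$,
\begin{equation}\label{eq:R1}
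D_2=\min\{1,\ \max(2k,\,2-\gamma)\}.
\end{equation}
Thus for $k<1/2$ the ergodic transition stays at $\gamma_{ET}=1$, and the plateau $D_2=2k$ begins at $\gamma=2-2k$. Reference~\cite{GSK} has $2-\gamma+k$ in place of $2-\gamma$, with transitions at $1+k$ and $2-k$.

\subsection{Region 2}
For $k<0$ put $\beta=2|k|$. Let $f$ be the continuous function with $f(0)=0$ and
\begin{equation}\label{eq:f}
f'(b)=d_j:=\min\{1,(2j+1)d\}\quad\text{for }j\beta<b<(j+1)\beta,\qquad j=0,1,\dots
\end{equation}
Then
\begin{equation}\label{eq:R2}
D_2=\begin{cases}1,&\gamma\le1,\\ \max\{0,1-f(a)\},\ \text{ where }1+2a-f(a)=\gamma,&\gamma>1.\end{cases}
\end{equation}
The Anderson transition is at $\gamma_{AT}=2b_1$, where $f(b_1)=1$. Note that $b_1\le1/d$.

Hopping affects Eq.~\eqref{eq:R2} for $-1/(2d)<k<0$, which defines Region 2. Let $j_*=\lceil(1-d)/(2d)\rceil$ and $\gamma_j=1+\beta j(2-dj)$. Solving Eq.~\eqref{eq:R2} on each linear piece of $f$ gives
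\begin{equation}\label{eq:cascade}
D_2=\min_{0\le j\le j_*}\Big[1-d\beta j^2-\frac{d_j}{2-d_j}(\gamma-\gamma_j)\Big],\qquad 1\le\gamma\le\gamma_{AT}.
\end{equation}
Each $j\le j_*$ with $d\beta j^2<1$ contributes one fractal phase, which begins at $\gamma_j$. For $d\ge1/3$ there are two:
\begin{equation}\label{eq:two}
D_2=\min\Big\{\frac{2-d\gamma}{2-d},\ 2-\gamma+4|k|(1-d)\Big\},\qquad \gamma_{AT}=2+4|k|(1-d).
\end{equation}
In Ref.~\cite{GSK} the term $4|k|(1-d)$ is divided by $1+d$. For example, the point $d=0.6$, $k=-0.5$, $\gamma=2.6$ is assigned there to the localized phase, whereas $D_2=0.2$.

For $d<1/3$ the phases with $0<j<j_*$ are new, and their number is unbounded as $d\to0$. At $d=0.2$ and $k=-0.5$, for instance, $D_2(\gamma)$ has kinks at $2.8$ and $4.2$ and vanishes at $4.4$. The earlier prediction is $\gamma_{AT}=10/3$.

\subsection{Region 3}
For $k\le-1/(2d)$ one has $f(b)=db$ up to $b_1=1/d$. Hence
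\begin{equation}
D_2=\frac{2-d\gamma}{2-d},\qquad 1\le\gamma\le\gamma_{AT}=2/d,
\end{equation}
which is the value predicted without hopping~\cite{SGK}. The boundary of this region is $k=-1/(2d)$ rather than $-(1+d)/(2d)$.

Re-entrance follows from these formulas. Fix $2<\gamma<2/d$ and raise $k$. The dimension falls from $(2-d\gamma)/(2-d)$ to zero, which it reaches when $f(\gamma/2)=1$. For $d\ge1/3$ this happens at $k=-(\gamma-2)/[4(1-d)]$. It stays zero for the remaining negative $k$, and then grows as $2k$ until the states are ergodic.

\paragraph*{\textbf{Analytical explanation:}}
The relation between $f$ and $D_2$ in Eq.~\eqref{eq:R2} was obtained by the cavity method in Ref.~\cite{SGK}. To control the effect of $R$ rigorously we use two lemmas, valid for any real symmetric $H_0$. For typical states they are an elementary substitute for a local law. The first bounds the width of an eigenstate in energy.

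\begin{lemma}\label{lem:width}
Let $z=E+i\eta$ be independent of $R$, with $\sigma\le L^{-\ep}\eta$ and $\sigma^2\Tr|H_0-z|^{-1}\le L^{-\ep}\eta$. Then w.o.p.
\[
\|(H-z)^{-1}-(H_0-z)^{-1}\|=o(1/\eta),
\]
and every eigenpair $(\lambda,\psi)$ of $H$ with $|\lambda-E|\le\eta$ obeys $\langle\psi,|H_0-z|\psi\rangle\le8\eta$.
\end{lemma}

\begin{proof}
Put $A=|H_0-z|^{-1/2}$ and $B=\sigma ARA$, so that $\|A\|^2\le1/\eta$. For a real matrix $X$ of independent standard Gaussians, Chevet's inequality~\cite{Vershynin} gives $\mathbb E\|AXA\|\le C\|A\|(\Tr A^2)^{1/2}$. This norm is an $\|A\|^2$-Lipschitz function of $X$, so w.o.p.\ it exceeds its mean by at most $\|A\|^2\ln L$. Since $R$ is a linear combination of at most four such matrices, $\|B\|=o(1)$ w.o.p.

Now $H-z=A^{-1}(U+B)A^{-1}$, where $U=(H_0-z)|H_0-z|^{-1}$ is unitary. Inverting gives the first claim. The eigenvalue equation reads $(U+B)A^{-1}\psi=(\lambda-z)A\psi$. Hence $\frac12\|A^{-1}\psi\|\le\sqrt{2\eta}$, which is the second claim.
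\end{proof}

The second lemma bounds amplitudes. It adapts the minor argument of Ref.~\cite{ESY}.

\begin{lemma}\label{lem:amp}
Let $\mathcal V$ be a family of polynomially many real unit vectors, independent of $R$. Suppose that almost all eigenvalues of $H$ lie in a union of $O(L^{1-\ep})$ intervals of length $\Delta$. Then almost all eigenstates obey $\max_{v\in\mathcal V}|\langle v,\psi\rangle|\le\Delta/\sigma$.
\end{lemma}

\begin{proof}
Let $(\mu_j,\chi_j)$ be the ordered eigenpairs of the compression of $H$ to $v^\perp$. Given this compression, the $w_j=\langle\chi_j,Hv\rangle$ are independent Gaussians of variance $\sigma^2$. So w.o.p., for all $v\in\mathcal V$, every run of at least $L^{\ep/2}-1$ consecutive indices contains a $j$ with $|w_j|\ge\sigma$.

The intervals with fewer than $L^{\ep/2}$ eigenvalues hold $o(L)$ eigenvalues in total. By interlacing, each other interval contains such a run of $\mu_j$. For $\lambda$ in that interval, the identity $w_j\langle v,\psi\rangle=(\lambda-\mu_j)\langle\chi_j,\psi\rangle$ gives the bound.
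\end{proof}

With probability tending to one, the spectrum of $H$ has width $\lesssim1+\kappa+\sigma\sqrt L$ (Appendix~\ref{app:A}). If $\gamma\le\min(1,1-2k)$, Lemma~\ref{lem:amp} with $\Delta=\sigma L^{-1/2+2\ep}$ gives $\max_n|\psi(n)|^2\le L^{-1+4\ep}$. This proves the theorem in that range, and from now on $\gamma>\min(1,1-2k)$.

\paragraph*{\textbf{Strong hopping, $k>0$ (Region 1):}}
The physical picture is that of coupled blocks~\cite{GSK,Barney,DGK}. The states of the chain extend over $\xi=\min(\kappa^2,L)$ sites, and their level density is $L/\kappa$. The golden-rule width is therefore $\sigma^2L/\kappa$, and the number of hybridized levels is
\[
M=\max(1,\sigma^2L^2/\kappa^2).
\]
Equation~\eqref{eq:R1} says that $L^{D_2}=\min(L,M\xi)$. The extra $k$ in Ref.~\cite{GSK} comes from using the width $\sigma^2L$, without the factor $1/\kappa$.

For the proof, shift the energy so that $\sum_nh_n=0$. Fix a small $c>0$, and call $E$ a \emph{bulk} energy if $c\le|E|/\kappa\le2-c$. Let $P_{E,r}$ be the spectral projector of $H_0$ on $[E-r,E+r]$. Appendix~\ref{app:B} establishes the following.

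\begin{proposition}\label{prop:strong}
With probability tending to one, for all bulk $E$ and all $r\ge\kappa/L$:

(a) $P_{E,r}(n,n)\le L^\ep(r/\kappa+1/\xi)$ at every site $n$;

(b) $P_{E,r}(n,n)\le L^{-2}$ outside a set of at most $L^\ep\xi Lr/\kappa$ sites.
\end{proposition}

Together these give $\Tr P_{E,r}\le3L^{1+2\ep}r/\kappa$. Take $\eta=L^{4\ep}\kappa M/L$. A dyadic sum yields $\Tr|H_0-E-i\eta|^{-1}\lesssim L^{1+2\ep}/\kappa$. Hence Lemma~\ref{lem:width} applies to all $E$ in a bulk grid of spacing $\kappa/L$.

The matrix $H$ differs from the clean chain by $o(\kappa)$ in norm. By Weyl's inequality, all but a fraction $O(\sqrt c)$ of its eigenvalues lie within $\eta$ of a grid point $E$. Let $\psi$ be a corresponding eigenstate.

Lemma~\ref{lem:width} gives $\|(1-P_{E,32\eta})\psi\|\le1/2$. By (b), $|(P_{E,32\eta}\psi)(n)|\le1/L$ outside a set of $O(L^{5\ep}M\xi)$ sites. That set therefore carries at least half of the weight of $\psi$, and the Cauchy-Schwarz inequality gives
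\begin{equation}\label{eq:low}
{\rm IPR}\gtrsim\max\{L^{-1},\,L^{-5\ep}/(M\xi)\}.
\end{equation}

For the opposite bound, decompose $\psi$ with the $O(\ln L)$ projectors $Q_0=P_{E,\eta}$ and $Q_l=P_{E,2^l\eta}-P_{E,2^{l-1}\eta}$. Lemma~\ref{lem:width} gives $\|Q_l\psi\|^2\le16\cdot2^{-l}$. Apply Lemma~\ref{lem:amp} with $\Delta=\kappa L^{\ep-1}$ to the normalized vectors $Q_l|n\rangle$, for all $l$, $n$ and $E$. For almost all $\psi$ the squared overlaps are at most $\min(1,\Delta^2/\sigma^2)\le L^{2\ep}/M$. By (a),
\[
|(Q_l\psi)(n)|^2\le\frac{L^{3\ep}}{M}\Big(\frac{2^l\eta}{\kappa}+\frac1\xi\Big),
\qquad\text{so}\qquad
\sum_n|(Q_l\psi)(n)|^4\le16L^{7\ep}\Big(\frac1L+\frac1{M\xi}\Big).
\]
The triangle inequality in $\ell^4$ gives an upper bound matching Eq.~\eqref{eq:low}. Since $\ep$ and $c$ are arbitrary, Eq.~\eqref{eq:R1} is proved.

\paragraph*{\textbf{Weak hopping, $k<0$ (Regions 2 and 3):}}
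We again begin with the picture. A typical level of the chain is
\[
e_m=h_m+\frac{\kappa^2}{h_m-h_{m-1}}+\frac{\kappa^2}{h_m-h_{m+1}}+\dots,
\]
and the potential at distance $j$ first enters at order $\kappa^{2j}$. At a resolution between $\kappa^{2j}$ and $\kappa^{2j+2}$, the level depends on $2j+1$ variables of dimension $d$. Their dimensions add until they reach one, which is Eq.~\eqref{eq:f}. Smoothing by distant sites has been used in other settings in Refs.~\cite{Imbrie,Chulaevsky}.

Reference~\cite{GSK} finds a single crossover, at $\kappa^{2/(1+d)}$. That scale comes from comparing the number of strongly shifted levels in the whole sample with the number of levels in one energy window. The precise statement, proved in Appendix~\ref{app:C}, is as follows.

\begin{proposition}\label{prop:weak}
One can assign energies $e_m$, depending only on $H_0$, to almost all sites $m$ so that for every fixed $0<b<b_1$:

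(a) the spectral measure of $H_0$ at $m$ has weight $1-o(1)$ within $L^{-1/d}$ of $e_m$, uniformly in $m$;

(b) the $e_m$ are covered by $L^{f(b)+\ep}$ intervals of length $L^{-b}$;

(c) for almost all $m$, at most $L^{1-f(b)+\ep}$ eigenvalues of $H_0$ lie within $L^{-b}$ of $e_m$.
\end{proposition}

Fix $0<b<\min(a,b_1)$ and put $\eta=L^{-b}$. Apply (c) on a finite grid of exponents in $(0,b]$ with mesh $\ep$, and discard the exceptional sites. Since $b-f(b)$ is nondecreasing,
\[
\Tr|H_0-e_m-i\eta|^{-1}\le L^{1+b-f(b)+3\ep}.
\]
We have $2b<1+2b-f(b)<\gamma$. So for small $\ep$, Lemma~\ref{lem:width} applies at every $z=e_m+i\eta$. Take the imaginary part of the resolvent at site $m$ and use (a). The eigenpairs of $H$ then satisfy
\[
\sum_\alpha|\psi_\alpha(m)|^2\frac{\eta^2}{(\lambda_\alpha-e_m)^2+\eta^2}=1-o(1).
\]
Thus the states with $|\lambda_\alpha-e_m|\le\eta$ carry weight $1-o(1)$ at $m$. Sum over $m$ and exchange the two sums. It follows that almost every $\psi_\alpha$ has weight $1-o(1)$ on
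\[
\mathcal S_\alpha=\{m:|e_m-\lambda_\alpha|\le\eta\}.
\]

By (a), $|\mathcal S_\alpha|\le2\Tr P_{\lambda_\alpha,2\eta}$. This window lies within $3\eta$ of some retained $e_m$, so (c) at the exponent $b-\ep$ gives $|\mathcal S_\alpha|\le L^{1-f(b)+3\ep}$. H\"older's inequality yields
\[
\sum_n|\psi_\alpha(n)|^{2q}\ge\tfrac12L^{-(q-1)(1-f(b)+3\ep)}.
\]
Letting $b\uparrow\min(a,b_1)$ gives the required lower bound. This settles the localized case $a\ge b_1$.

Now let $a<b_1$. Almost all $\lambda_\alpha$ are within $\eta$ of some $e_m$. By (b), they lie in $O(L^{1-\ep})$ intervals of length $\Delta=L^{f(b)-b-1+2\ep}$. Lemma~\ref{lem:amp} gives
\[
\max_n|\psi_\alpha(n)|^2\le L^{2f(b)-2b-2+\gamma+4\ep}.
\]
The exponent tends to $f(a)-1$ as $b\uparrow a$ and $\ep\to0$. Since $\sum_n|\psi(n)|^{2q}\le\max_n|\psi(n)|^{2(q-1)}$, the theorem is proved.

\paragraph*{\textbf{Conclusion:}}
We have proved re-entrant localization in the fractal RP model and found its phase boundaries. Strong hopping enlarges the states of the chain and dilutes their levels, and the two effects cancel for $\gamma<2-2k$. Weak hopping acts through the number of neighbors that a level resolves. The resulting cascade depends on the geometry of the lattice (Appendix~\ref{app:D}).

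The line $k=0$ is not covered, although Eqs.~\eqref{eq:R1} and \eqref{eq:R2} have the same limit there. The theorem concerns typical states, and an averaged IPR may be larger because of rare ones. It is also asymptotic. We have performed no numerics, and we do not address the finite-size fits for $L\le2^{14}$ that were reported in support of the earlier formulas~\cite{GSK}.

\appendix
\section{Details of the fractal disorder}\label{app:A}
A sum $Z$ of $g$ spacings satisfies
\begin{equation}\label{eq:Z}
\PP\big(Z>y(g/L)^{1/d}\big)\le Cy^{-d},\qquad \text{density of }Z\le C(L/g)^{1/d}.
\end{equation}
The first bound follows from Markov's inequality and $\mathbb E\min(s_i,s)\le s^{1-d}/[(1-d)L]$.

For the second, let $\chi$ be the characteristic function of $L^{1/d}s_i$. It is square integrable. Its modulus is at most $e^{-c'|\omega|^d}$ for $|\omega|\le1$, and is bounded away from one elsewhere. Hence $\int|\chi|^g\le Cg^{-1/d}$ for $g\ge2$. The case $g=1$ is immediate.

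By Eq.~\eqref{eq:Z}, the following hold with probability tending to one.
\begin{itemize}
\item The bandwidth obeys $x_L\le\ln L$.
\item The empirical variance $V$ of the $x_t$ is at least $1/\ln L$. To see this, apply the density bound to the distance between the quartiles.
\item For a given $\rho\in[1/L,L^{-\tau}]$, all but $o(L)$ ranks can be grouped into disjoint \emph{pairs} with level differences in $[\rho/\ln L,\rho\ln L]$. To see this, put $g=\lfloor L\rho^d\rfloor$, pair $t$ with $t+g$ inside consecutive blocks of $2g$ ranks, and discard the pairs that fail.
\end{itemize}

\section{Spectrum of the chain at strong hopping}\label{app:B}
We prove Proposition~\ref{prop:strong}. Fix levels $x_t$ with the three properties above, the last for the finitely many $\rho$ used in Step 3. Only $\pi$ is now random. It suffices to treat dyadic $r$ and a grid of $E$ with spacing $\kappa/L$. Energies within $o(\kappa)$ of the bulk are handled by halving $c$.

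Take $\tau<k/2$ and put $\ell_0=\lfloor\xi L^{-2\tau}\rfloor$. For an interval $\Lambda$, let $H_\Lambda$ be the restriction of $H_0$ to $\Lambda$, and let $G_\Lambda$ be its resolvent.

\emph{Step 1: transfer matrices.} We use the expansion of Pastur and Figotin~\cite{PF}. For a real solution $u$ at $E=2\kappa\cos q$, put
\[
\zeta_n=u(n)-e^{-iq}u(n-1),\qquad \theta_n=q+\arg\zeta_n,\qquad y_n=h_n/(\kappa\sin q).
\]
The difference equation becomes $\zeta_{n+1}=|\zeta_n|(e^{i\theta_n}-y_n\sin\theta_n)$. Hence $\theta_{n+1}=\theta_n+q+O(|y_n|)$ and
\[
\ln|\zeta_{n+1}/\zeta_n|^2=-y_n\sin2\theta_n+\tfrac14y_n^2(1-2\cos2\theta_n+\cos4\theta_n)+O(|y_n|^3).
\]
Fix the initial data and reveal $m\le L/2$ consecutive sites in order. By Hoeffding's inequality for sampling without replacement~\cite{Hoeffding}, the conditional means of $h_n$ and $h_n^2$ differ from $0$ and $V$ by $\lesssim L^{-1/2}$ w.o.p. Azuma's inequality bounds the fluctuations about these means. In the bulk, $e^{2iq}$ and $e^{4iq}$ stay away from one, so telescoping gives $|\sum e^{2i\theta_n}|+|\sum e^{4i\theta_n}|\lesssim1+m/\kappa$. Therefore w.o.p.
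\begin{equation}\label{eq:growth}
\Big|\ln|\zeta_{n+m}/\zeta_n|^2-\frac{mV}{4\kappa^2\sin^2q}\Big|\lesssim\frac{\sqrt m}{\kappa}+\frac m{\kappa^3}.
\end{equation}
In particular, w.o.p.\ all transfer matrices across at most $\ell_0$ sites have norm at most a constant $K$. So do their inverses, since the determinants equal one.

\emph{Step 2: part (a).} Let $z=E+i\kappa/m$ with $1\le m\le\ell_0$. Each one-step matrix changes by $1/m$, so the transfer matrices at $z$ across at most $m$ sites are bounded by $Ke^K$. The function $u=(H_0-z)^{-1}|n\rangle$ solves the homogeneous equation on both sides of $n$. Following it for $m$ steps on the longer side gives
\[
m|u(n)|^2\le C\|u\|^2=C(m/\kappa)\operatorname{Im}u(n).
\]
Thus $|u(n)|\le C/\kappa$ and $P_{E,\kappa/m}(n,n)\le2C/m$. Monotonicity in $r$ gives (a) when $2\tau<\ep$.

Part (b) is trivial if $r\ge\kappa/\xi$. We may therefore assume $k<1/2$, $r\le1/\kappa$ and $\tau<1-2k$.

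\emph{Step 3: anti-concentration.} Let $\mathcal U$ be a set of $o(L)$ sites containing a stretch of $\ell_0$ consecutive sites, with transfer matrix $\cT$. Let an event $\cA$ and real unit vectors $v,v'$ be determined by the ranks on the rest of $\mathcal U$. Put $F=v'^{\,T}\cT v$. We claim that
\begin{equation}\label{eq:anti}
p(\mu):=\PP(\cA,|F|\le\mu)\lesssim L^{3\tau}\mu\,\PP(\cA)+\text{negligible},\qquad\mu\ge1/L.
\end{equation}
The proof uses free sites and Bernoulli decompositions, in the spirit of Refs.~\cite{BK,AGKW}. A related regularity result for Bernoulli disorder is due to Bourgain~\cite{Bourgain}. By iteration and monotonicity, it is enough to show
\begin{equation}\label{eq:step}
p(\mu)\lesssim L^{-\tau}p(L^\tau\mu)+\text{negligible}\qquad\text{for }\mu=L^{-j\tau},\ 3\le j\le1/\tau .
\end{equation}

Put $w=L^\tau\mu/\ln^3L$, and pair the ranks at the scale $\rho=L^\tau w$. Call a site of the stretch \emph{free} if its rank has a partner and that partner is located outside $\mathcal U$. Reveal the ranks on $\mathcal U$, with the stretch last. Each new rank is unpaired, or has an already revealed partner, with conditional probability $o(1)$. Each such occurrence spoils at most two sites. So w.o.p.\ the stretch contains $\ell_0/4$ disjoint couples of adjacent free sites.

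Condition on the unordered pair at each free site and on all other ranks in $\mathcal U$. Label the stretch $1,\dots,\ell_0$. Then $h_n=\tilde h_n+\omega_n\Delta_n$ with independent uniform signs $\omega_n$. Here $2\Delta_n\in[\rho/\ln L,\rho\ln L]$ at free sites, and $\Delta_n=0$ elsewhere.

Write the transfer matrix across the first $n$ sites as $\tilde\cT_nY_n$, where $\tilde\cT_n$ belongs to the potential $\tilde h$. Direct multiplication gives
\[
Y_n=\Big(1+\omega_n\frac{\Delta_n}{\kappa}\,\Omega\,\mathbf p_n\mathbf p_n^T\Big)Y_{n-1},\qquad
\mathbf p_n=\tilde\cT_{n-1}^T\binom10,\qquad \Omega=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
Up to the first $n$ with $\|\tilde\cT_n\|>2K$, the $\mathbf p_n$ are bounded. Azuma's inequality for the stopped martingale then gives $\|Y_n-1\|\le Cw\ln^2L$ w.o.p. Since $\|\tilde\cT_nY_n\|\le K$ by Step 1, w.o.p.\ no such $n$ exists. Apply Azuma's inequality again to the terms containing $Y_{n-1}-1$. With $\tilde v=\tilde\cT_{\ell_0}^Tv'$ and $\tilde F=\tilde v^Tv$, we obtain w.o.p.
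\begin{equation}\label{eq:lin}
F-\tilde F=o(L^\tau\mu),\qquad
\Big|F-\tilde F-\sum_nc_n\omega_n\Big|\lesssim w^2\le L^{-\tau}\mu,\qquad
c_n=\frac{\Delta_n}{\kappa}(\tilde v^T\Omega\mathbf p_n)(\mathbf p_n^Tv).
\end{equation}

Let $\mathcal B$ be the event $|\tilde F|\le L^\tau\mu/2$, which does not involve the signs. Up to negligible events, $|F|\le\mu$ implies $\mathcal B$, and $\mathcal B$ implies $|F|\le L^\tau\mu$.

On $\mathcal B$ the vectors $\tilde v$ and $v$ are almost orthogonal, so $\tilde v^T\Omega\mathbf p_n=\pm|\tilde v|\,\mathbf p_n^Tv+o(1)$, with $|\tilde v|\ge1/(2K)$. Moreover,
\[
(\mathbf p_n^Tv)^2+(\mathbf p_{n+1}^Tv)^2=|\tilde\cT_nv|^2\ge(2K)^{-2}.
\]
Each free couple therefore supplies a coefficient $|c_n|\gtrsim\rho/\kappa$.

By the Littlewood-Offord-Erd\H{o}s inequality~\cite{Erdos}, a random signed sum with $N$ coefficients of modulus at least $c_0$ falls in a given interval of length $c_0$ with probability $O(N^{-1/2})$. On $\mathcal B$, the conditional probability of $|\tilde F+\sum c_n\omega_n|\le2\mu$ is thus $\lesssim(1+\mu\kappa/\rho)\ell_0^{-1/2}\lesssim L^{-\tau}$. Together with Eq.~\eqref{eq:lin}, this proves Eq.~\eqref{eq:step}.

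\emph{Step 4: resonances.} Let $\Lambda\subset\mathcal U$ be an interval of at least $3\ell_0$ sites, and let $\cA$ be determined on $\mathcal U\setminus\Lambda$. Let $I=[E-r',E+r']$ with $\kappa/L\le r'=o(\kappa)$. We claim that
\begin{equation}\label{eq:wegner}
\PP(\cA,\ H_\Lambda\text{ has an eigenvalue in }I)\lesssim L^{3\tau}|\Lambda|(r'/\kappa)\,\PP(\cA)+\text{negligible}.
\end{equation}
Suppose that $I$ contains $N\ge1$ eigenvalues. Between its poles in $I$, the function $\Tr G_\Lambda(E')$ has derivative at least $N/(2r')^2$. Put $T=1/(16r')$. The set where $|\Tr G_\Lambda|\le T$ has measure at most $(N+1)2T(2r')^2/N\le r'$, which is half of $|I|$. The left side of Eq.~\eqref{eq:wegner} is therefore at most twice the average over $E'\in I$ of
\begin{equation}\label{eq:trunc}
\sum_{n\in\Lambda}\mathbb E\big[1_\cA\min(1,|G_\Lambda(n,n;E')|/T)\big].
\end{equation}

Each $n$ has $\ell_0$ adjacent sites in $\Lambda$ on one side, say the left. Take them as the stretch. Let $u$ satisfy the left boundary condition, normalized so that it enters the stretch as a unit vector $v$. Then
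\[
1/G_\Lambda(n,n)=\kappa[\alpha+u(n-1)/u(n)],
\]
where the real number $\alpha$ depends only on the sites from $n$ onwards. With $v'\propto(\alpha,1)^T$, this gives $|F|\le K/(\kappa|G_\Lambda(n,n)|)$ w.o.p. By Eq.~\eqref{eq:anti}, for $t\le T$,
\[
\PP(\cA,|G_\Lambda(n,n)|>t)\lesssim\min\{1,L^{3\tau}/(\kappa t)\}\,\PP(\cA)+\text{negligible}.
\]
Integrating over $t$ bounds Eq.~\eqref{eq:trunc} and proves Eq.~\eqref{eq:wegner}.

\emph{Step 5: decay.} Put $\ell=\lceil\kappa^2L^\tau\rceil$. Fix $z$ with bulk real part and $|\operatorname{Im}z|\ge1/L$. Let $u$ be the solution with $u(n)=0$ and $u(n+1)=1$. By Eq.~\eqref{eq:growth}, w.o.p.\ $|u(n';\operatorname{Re}z)|\ge\exp(L^{\tau/2})$ for $n'=n+\ell$ or $n'=n+\ell-1$.

The function $u(n';z)$ is proportional to $\det(z-H_{(n,n')})$, which has real zeros. Its modulus therefore increases with $|\operatorname{Im}z|$. For $m\ge n'$ and any interval $\Lambda$ containing $n$ and $m$, two resolvent identities give
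\[
G_\Lambda(n,m)=\kappa^2\,G_\Lambda(n,n)\,G_{(n,n')}(n+1,n'-1)\,G_{\Lambda\cap(n,\infty)}(n',m).
\]
The middle resolvent entry equals $\pm1/[\kappa u(n';z)]$, and the other two have modulus at most $L$. Hence w.o.p.\ $G_\Lambda(n,m;z)$ is negligible whenever $|n-m|\ge\ell$.

\emph{Step 6: part (b).} Cut the chain into cells of between $\ell$ and $2\ell$ sites. The \emph{box} $\Lambda$ of a cell is its union with the adjacent cells. Call the box resonant if $H_\Lambda$ has an eigenvalue within $L^\tau r$ of $E$.

The boxes form three families of disjoint intervals. By repeated use of Eq.~\eqref{eq:wegner}, the $N$th factorial moment of the number of resonant boxes in one family is $\lesssim(L^{1+4\tau}r/\kappa)^N$, for every fixed $N$. This number is therefore at most $L^{1+5\tau}r/\kappa$ w.o.p. The corresponding cells contain at most $L^{7\tau}\xi Lr/\kappa$ sites.

Let $n$ lie in any other cell, and put $g(x)=[1+((x-E)/r)^{2N}]^{-1}$. Expand $g$ in partial fractions and use the resolvent identity at the ends of the box. By Step 5, $g(H_0)(n,n)-g(H_\Lambda)(n,n)$ is negligible. Thus
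\[
P_{E,r}(n,n)\le2g(H_0)(n,n)\le2L^{-2N\tau}+\text{negligible}.
\]
Taking $N>1/\tau$ and $7\tau<\ep$ proves (b).

\section{Spectrum of the chain at weak hopping}\label{app:C}
We prove Proposition~\ref{prop:weak}. The convex function $S(b)=d\sum_{j\in\mathbb Z}(b-\beta|j|)_+$ has slope $(2j+1)d$ on $(j\beta,(j+1)\beta)$. Consequently
\begin{equation}\label{eq:fS}
f(b)=\min_{0\le b'\le b}[S(b')+b-b'].
\end{equation}
Fix an integer $J$ with $|k|J>2+1/d$, and put $N=2J+1$.

\emph{Step 1: the level of a cluster.} Call $y=(y_j)_{|j|\le J}$ \emph{separated} if $1/\ln L\le|y_i-y_j|\le\ln L$ for all $i\ne j$. Consider the chain on $[-J,J]$ with potential $y$ and hopping $\kappa$.

In the complex polydisc of radius $1/(4\ln L)$ about a separated point, this chain has a simple analytic eigenvalue $\Phi(y)=y_0+O(\kappa)$. Normalize its eigenvector by $u(0)=1$. The Neumann series on the other sites converges and gives
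\begin{equation}\label{eq:W}
u(j)=\kappa^{|j|}\big[W_j(y)+O(\kappa\ln^CL)\big],\qquad W_{\pm j}=\prod_{i=1}^{j}(y_0-y_{\pm i})^{-1}\quad(j\ge0).
\end{equation}
We also have $\partial_j\Phi=u(j)^2/\sum_iu(i)^2$. With Cauchy's estimate, this yields in the polydisc of half the radius
\begin{equation}\label{eq:der}
|\partial_j\Phi|+|\partial_i\partial_j\Phi|\lesssim\kappa^{2|j|},\qquad\text{and}\qquad\partial_j\Phi\gtrsim\kappa^{2|j|}\ \text{ at real points}.
\end{equation}

\emph{Step 2: good sites and part (a).} Call a rank $t$ \emph{regular} if
\begin{equation}\label{eq:reg}
|x_t-x_{t'}|\le(\ln L)^{2/d}(|t-t'|/L)^{1/d}\quad\text{for all }t'.
\end{equation}
By Eq.~\eqref{eq:Z} and a union bound over dyadic distances, a given rank is irregular with probability $O(1/\ln L)$.

Call a tuple of ranks $\mathbf t=(t_j)_{|j|\le J}$ \emph{good} if its entries are regular and $x_{\mathbf t}=(x_{t_j})$ is separated. Call a site $J<m\le L-J$ good if $(\pi(m+j))_j$ is good. By Eq.~\eqref{eq:Z}, almost all sites are good.

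For a good site, let $e_m=\Phi(h_{m-J},\dots,h_{m+J})$. Let $\phi_m$ be the normalized cluster eigenvector, extended by zero. Equation~\eqref{eq:W} gives
\[
\|\phi_m-|m\rangle\|=o(1),\qquad\|(H_0-e_m)\phi_m\|\le L^{-2-1/d}.
\]
So $\phi_m$ has spectral weight at most $L^{-4}$ farther than $L^{-1/d}$ from $e_m$. This proves (a).

\emph{Step 3: part (b).} Cut the ranks into consecutive blocks of length at most $\lceil L^{1-\tau}\rceil$. A \emph{piece} is a product of $N$ blocks, and there are $O(L^{N\tau})$ pieces. The entries of a good tuple lie in distinct blocks. Define
\[
\varrho(\mathbf t,\mathbf t')=\max_j\kappa^{2|j|}(|t_j-t'_j|/L)^{1/d}.
\]
For good tuples in one piece, Eq.~\eqref{eq:reg} shows that corresponding levels differ by $\lesssim L^{-\tau/d}$. Thus Eq.~\eqref{eq:der} applies along the segment joining them, and
\begin{equation}\label{eq:lip}
|\Phi(x_{\mathbf t})-\Phi(x_{\mathbf t'})|+\sum_i|\partial_i\Phi(x_{\mathbf t})-\partial_i\Phi(x_{\mathbf t'})|\lesssim\varrho(\mathbf t,\mathbf t').
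\end{equation}

For $0\le b'\le1/d$, the condition $\varrho\le L^{-b'}$ means that $|t_j-t_j'|\le L^{1-d(b'-\beta|j|)_+}$ for all $j$. These bounds are at least one. Hence such a ball contains $O(L^{N-S(b')})$ tuples, and each piece splits into $O(L^{S(b')})$ sets of $\varrho$-diameter at most $L^{-b'}$.

By Eq.~\eqref{eq:lip}, the $e_m$ are covered by $\lesssim L^{N\tau+S(b')+b-b'}$ intervals of length $L^{-b}$, for any $b'\le b$. Equation~\eqref{eq:fS} gives (b) when $N\tau<\ep$.

\emph{Step 4: levels rarely coincide.} For fixed $\mathbf t\ne\mathbf t'$ in one piece, we claim that
\begin{equation}\label{eq:trans}
\PP\big(\mathbf t,\mathbf t'\text{ good},\ |\Phi(x_{\mathbf t})-\Phi(x_{\mathbf t'})|\le r\big)\lesssim r/\varrho(\mathbf t,\mathbf t').
\end{equation}
We may assume that the blocks of the piece are distinct. Let $j$ attain the maximum in $\varrho$, say with $t_j<t_j'$. Put $Z=x_{t_j'}-x_{t_j}$, and fix all spacings that do not enter $Z$.

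When $Z$ grows, $x_{t'_j}$ moves at unit speed, as do both levels in each later block. The other entries of the two tuples stay fixed. Separation, and Eq.~\eqref{eq:reg} for the pairs $(t_i,t_i')$, are linear inequalities in $Z$, because the ranks fix the order of the levels. They define an interval, on which Eqs.~\eqref{eq:der} and \eqref{eq:lip} hold. On it,
\[
\frac{d}{dZ}\big[\Phi(x_{\mathbf t'})-\Phi(x_{\mathbf t})\big]=\partial_j\Phi(x_{\mathbf t'})+\sum_{i:\,t_i>t_j}\big[\partial_i\Phi(x_{\mathbf t'})-\partial_i\Phi(x_{\mathbf t})\big].
\]
The first term is $\gtrsim\kappa^{2|j|}$. The sum has modulus $\lesssim\varrho\lesssim\kappa^{2|j|}L^{-\tau/d}$. So the event in Eq.~\eqref{eq:trans} confines $Z$ to an interval of length $\lesssim r\kappa^{-2|j|}$. The density bound in Eq.~\eqref{eq:Z} proves the claim.

\emph{Step 5: counting pairs.} We follow the energy method for dimensions of random sets~\cite{Kahane}. Take $r=3L^{-b}$, and call two good tuples \emph{close} if their values of $\Phi$ differ by at most $r$. Sum Eq.~\eqref{eq:trans} over dyadic ranges of $\varrho$, using the trivial bound when $\varrho\le L^{-b}$. The expected number of close ordered pairs that share a piece, equal tuples included, is
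\[
\lesssim L^{N}\max_{0\le b'\le b}L^{N-S(b')-(b-b')}=L^{2N-f(b)}.
\]

To include different pieces, cut the energy axis into intervals $I$ of length $r$. Let $n_{\mathcal P,I}$ count the good tuples of the piece $\mathcal P$ with $\Phi\in I$. The number of all close pairs is at most
\[
3\sum_I\Big(\sum_{\mathcal P}n_{\mathcal P,I}\Big)^2\le CL^{N\tau}\sum_{\mathcal P,I}n_{\mathcal P,I}^2,
\]
so its mean is $\lesssim L^{2N-f(b)+N\tau}$.

Two sites at distance more than $2J$ receive a given pair of tuples with probability at most $2L^{-2N}$, independently of the spacings. The mean number of pairs of good sites with $|e_m-e_{m'}|\le r$ is therefore $\lesssim L+L^{2-f(b)+N\tau}$. Take $N\tau<\ep/2$. By Markov's inequality, almost all $m$ obey
\begin{equation}\label{eq:count}
\#\{m':|e_{m'}-e_m|\le3L^{-b}\}\le L^{1-f(b)+\ep/2}.
\end{equation}

\emph{Step 6: part (c).} It remains to include the eigenvalues that are not attached to good sites. The Gram matrix of the $\phi_m$ has bounded bandwidth, so it is $1+o(1)$ in norm. Let $\Pi$ project onto the orthogonal complement of their span. Then
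\[
\Tr\Pi=o(L),\qquad 1\le\Pi+2\sum_m|\phi_m\rangle\langle\phi_m|.
\]
Now cut the axis into intervals $I$ of length $L^{-b}$. Let $P_I^+$ be the spectral projector of $H_0$ on $I$ and its two neighbors. For $e_m\in I$, Step 2 gives
\[
\Tr P_I^+\le\Tr(\Pi P_I^+)+2\,\#\{m':|e_{m'}-e_m|\le3L^{-b}\}+1.
\]
We have $\sum_I\Tr(\Pi P_I^+)=3\Tr\Pi=o(L)$. The intervals in which $\Tr(\Pi P_I^+)$ exceeds $\#\{m':e_{m'}\in I\}$ thus contain only $o(L)$ of the $e_m$. In all other intervals, Eq.~\eqref{eq:count} gives (c).

\section{Phase diagram for other lattices}\label{app:D}
For $k<0$ the theorem also holds on a cube of $L$ sites in $\mathbb Z^\nu$. Equation~\eqref{eq:R2} is unchanged, and the slopes in Eq.~\eqref{eq:f} become
\[
d_j=\min\big\{1,\ d\cdot\#\{n\in\mathbb Z^\nu:|n|_1\le j\}\big\}.
\]
In particular, Eq.~\eqref{eq:two} describes Region 2 whenever $d\ge1/(2\nu+1)$.

To prove this, let the clusters in Appendix~\ref{app:C} be $\ell^1$ balls of radius $J$, with $N$ sites, and sum over $\mathbb Z^\nu$ in $S$. Only the lower bound in Eq.~\eqref{eq:der} needs a new argument, because $W_j$ is now a sum over shortest paths from $0$ to $j$ and may vanish.

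The function $W_j$ is rational and is positive when $y_0$ is the largest entry. Its zero set therefore has measure zero. By Eq.~\eqref{eq:Z}, a tuple whose rank gaps are of order $L$ has a tight law with bounded density. Hence $\min_j|W_j|\ge1/\ln L$ holds with probability tending to one, and we add this to the definition of a good tuple.

In Step 4, $Z$ ranges over an interval of length $\lesssim L^{-\tau/d}$. If the new condition holds at one point of it, then $|W_j|\ge1/(2\ln L)$ throughout. The rest of the proof is unchanged.

\end{document}
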